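\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lr}{\leftrightarrow}

\title{\bf Optimal Nearest-Neighbor Approximation of a Non-Gaussian Spatial Process with Long-Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately a strongly dependent non-Gaussian spatial process can be represented on a sparse directed acyclic graph. The process is the critical planar autologistic (Ising) field on $n$ sites, observed directly or through any informative first-stage distribution. This class contains a process with each prescribed continuous marginal. Among all models in which each site has at most $L$ parents, with no restriction on the ordering, the parents, or the form of the conditionals, the smallest Kullback--Leibler divergence has exact order $nL^{-8}$, for $L$ up to a constant multiple of $n^{1/8}$. Hence the divergence can be kept bounded if and only if $L$ is at least of order $n^{1/8}$. Nearest neighbors attain the optimal rate under both the maximin and the random ordering. Under the row-by-row ordering they give only $n/L$, and no ordering does worse. If parents are selected by a radius $r$ instead of a count, the divergence has order $n/r^2$ for every ordering. The proofs combine correlation inequalities, crossing estimates, and martingale bounds on the information revealed along an ordering.
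\end{abstract}

\section{Introduction}

Sparse directed acyclic graphs (DAGs) are a standard device for modeling large spatial data sets. The sites are ordered, the joint density is written as a product of univariate conditionals, and each conditioning set is cut down to at most $L$ earlier sites \citep{vecchia,datta}. Nothing in this construction requires Gaussianity. The nearest-neighbor mixture processes of \citet{zheng} use mixtures of bivariate transition kernels for the conditionals. Later proposals use transport maps \citep{ks}, nonlinear regressions \citep{fu}, neural networks \citep{sigrist}, and local Potts likelihoods \citep{ckg}.

However flexible its conditionals, such a model incurs an error that is due to the graph alone. \citet{sigrist} calls this term the locality gap, and it enters his bound on the error of maximum likelihood estimation. It raises three questions. How large must $L$ be? Could parents other than the nearest neighbors do substantially better? Does the ordering matter? For Gaussian processes whose covariance is an elliptic Green's function, \citet{sko} prove that polylogarithmically many neighbors suffice under a maximin ordering, and \citet{guinness} documents large numerical differences between orderings. In the non-Gaussian setting, \citet{zheng} select $L$ by model comparison and report no visible effect of the ordering in their experiments. We know of no earlier sharp rate for a non-Gaussian process with long-range dependence, and of no matching lower bound that holds over all DAGs.

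The same questions arise for autoregressive samplers in statistical physics, where the critical Ising model is the usual benchmark. \citet{teoh} and \citet{biswal} compare orderings numerically. \citet{kim} characterize exact representability by a contiguous window of earlier sites, which on the periodic square lattice requires a window of order $n^{1/2}$.

In this article we answer the three questions, up to constant factors, for the planar autologistic model \citep{besag} at its critical point, and for all hierarchical models that use it as a latent field with conditionally independent observations. The critical point is the difficult case. Correlations there decay as a power of distance, while for the pure phases at other parameter values a short monotonicity argument gives exponentially small errors. We show that the best DAG with $L$ parents per site has divergence of order $nL^{-8}$, that nearest neighbors attain this order under maximin and random orderings, and that a poor ordering degrades it to $n/L$.

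The closest mathematical work concerns the random field Ising model. We use the disagreement percolation of \citet{ahp} and the correlation inequality of \citet{dss}. \citet{dhx} prove crossing estimates for disagreement percolation at criticality, and show that an independent Gaussian field of strength $\epsilon$ produces a correlation length of order $\epsilon^{-8/7}$. The exponent $8/7$ also governs our upper bound. Their theorem does not apply here, since our external field is generated by the data and so is sparse and strongly dependent. \citet{galicza} show that sparse sets of critical spins can determine the total magnetization. Our new ingredients are an influence identity that holds for every ordering, a lower bound for arbitrary parent sets, and a screening theorem for sparse data.

Section \ref{sec:main} sets up the problem and states the main theorem. Section \ref{sec:screen} presents the three propositions on which it rests, and Section \ref{sec:disc} discusses its scope. All proofs are in the supplementary material that follows.

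\section{Sparse DAG Models for a Critical Spatial Process}\label{sec:main}

\subsection{Modeling Framework}

The sites form the torus $(\Z/N\Z)^2$, with $N\geq3$ and $n=N^2$. The latent field $\sigma$ takes values $\pm1$ and has distribution
\[
p(\sigma)\propto\exp\Big(\beta\sum_{x\sim y}\sigma_x\sigma_y\Big),\qquad \beta=\beta_c=\tfrac12\log(1+\sqrt2),
\]
where the sum is over the edges of the lattice. Given $\sigma$, the observations $Z(x)$ are independent. The density of $Z(x)$, with respect to a common dominating measure, is $f_+$ if $\sigma_x=1$ and $f_-$ if $\sigma_x=-1$. Our only assumption is
\[
\delta=\tfrac12\int|f_+-f_-|>0 .
\]
We write $Z_A$ for the observations on a set $A$, and $p$ for the joint density of all observations.

\begin{ex}
\textit{Autologistic and hidden autologistic models.} Point masses $f_\pm$ give $Z=\sigma$. Two distinct Gaussian densities give the hidden Markov random field used in image segmentation. In the second case $Z$ is not itself a Markov field.
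\end{ex}

\begin{ex}
\textit{Prescribed marginals.} Let $f_Z$ be any density on the line, with distribution function $F_Z$, and put $f_\pm=\{1\pm(2F_Z-1)\}f_Z$. Then $Z$ is stationary with marginal density $f_Z$, and $\delta=1/2$. The pair $(Z(x),Z(y))$ has the Farlie--Gumbel--Morgenstern copula with parameter $E(\sigma_x\sigma_y)$, which decays as distance to the power $-1/4$.
\end{ex}

A DAG $G$ consists of an ordering of the sites and a parent set $\Ne(x)\subset H(x)$ for each site $x$, where $H(x)$ is the set of predecessors of $x$. A model on $G$ is a density $q=\prod_xq_x(z(x)\mid z_{\Ne(x)})$ with arbitrary conditionals $q_x$. By the chain rule, $\KL(p\,\|\,q)$ is minimized by taking each $q_x$ to be the corresponding conditional of $p$. The minimum is a sum of conditional mutual informations,
\[
D(G)=\sum_xd_x,\qquad d_x=I\big(Z(x);Z_{H(x)}\mid Z_{\Ne(x)}\big).
\]

In the \emph{nearest-neighbor DAG} of an ordering, $\Ne(x)$ consists of the $L$ predecessors closest to $x$ in Euclidean distance, or all of them if there are fewer than $L$. A \emph{maximin} ordering always chooses next a site farthest from those already chosen. The \emph{raster} ordering goes row by row. Ties are broken arbitrarily. We write $|\cdot|$ for the maximum norm and $B_r(x)=\{y:|y-x|\leq r\}$.

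Throughout, $c$ and $C$ denote positive constants that depend only on $\delta$ and may change from line to line. The notation $a\asymp b$ means $cb\leq a\leq Cb$.

\subsection{The Optimal Rate and the Effect of the Ordering}

\begin{thm}\label{thm:main}
Let $L$ and $r$ be positive integers, with $L\leq n$.
\begin{enumerate}
\item[(i)] If $L\leq cn^{1/8}$, every DAG with at most $L$ parents per site satisfies $D(G)\geq cnL^{-8}$.
\item[(ii)] The nearest-neighbor DAG of a maximin ordering satisfies $D(G)\leq CnL^{-8}$. The same bound holds for the expectation of $D(G)$ under a uniformly random ordering.
\item[(iii)] The nearest-neighbor DAG of any ordering satisfies $D(G)\leq Cn/L$. For the raster ordering, $D(G)\geq cn/L$ whenever $L\leq cn^{1/3}$.
\item[(iv)] If $r\leq cN$ and $\Ne(x)=H(x)\cap B_r(x)$ for all $x$, then $D(G)\asymp n/r^2$ for every ordering.
\end{enumerate}
\end{thm}

Part (i) allows parents at any distance and conditionals of any form. In particular, it applies to nearest-neighbor mixture processes with any kernels and weights. Together with (ii), it shows that a search over graphs can improve on nearest neighbors in maximin or random order by at most a constant factor in this range of $L$.

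Parts (iii) and (iv) locate the effect of the ordering. For a given radius, all orderings are equally accurate up to constants. For a given number of parents, an error of $\epsilon$ per site requires $L$ of order $\epsilon^{-1/8}$ under the best orderings and of order $\epsilon^{-1}$ under the raster ordering. Parts (i) and (ii) also give the threshold for approximating the entire joint distribution.

\begin{coro}\label{cor}
Let $D^*_n$ be the minimum of $D(G)$ over DAGs with at most $L_n$ parents per site. Then $D_n^*$ is bounded if and only if $\liminf L_n/n^{1/8}>0$. It tends to infinity if $L_n/n^{1/8}\to0$. If $L_n/n^{1/8}\to\infty$, the maximin nearest-neighbor approximation converges to $p$ in Kullback--Leibler divergence, and hence in total variation.
\end{coro}

\subsection{Comparison with Noncritical Fields}

The polynomial rate is a consequence of criticality. For any $\beta>0$, let $\Delta_\beta(r)$ be the mean of $\sigma_0$ in $B_r(0)$ with plus boundary condition, minus its mean in the infinite-volume plus phase.

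\begin{prop}\label{prop:off}
Let $\sigma$ be the plus phase on $\Z^2$ at any $\beta>0$, and observe $Z$ at any $n$ sites. For every ordering and every $L\geq16$, the nearest-neighbor DAG satisfies $D(G)\leq C_\beta\, n\,\Delta_\beta(\lfloor\sqrt L/4\rfloor)$.
\end{prop}

For $\beta\neq\beta_c$, the function $\Delta_\beta$ decays exponentially. This is a standard consequence of planar duality and exponential decay in the subcritical random-cluster model \citep{bdc}. Thus $L$ of order $\log^2n$ suffices there, whatever the ordering.

\section{Screening and Its Limits}\label{sec:screen}

\subsection{Boundary Influence Along an Ordering}

For a box $B$ with boundary $\partial B$ and interior $B^\circ$, a site $x\in B^\circ$, and a set $A$, define
\[
m_x^\pm(B,A)=E\big(\sigma_x\mid \sigma=\pm1\text{ on }\partial B,\ Z_{A\cap B^\circ}\big),\qquad u_x(B,A)=m_x^+(B,A)-m_x^-(B,A).
\]
The \emph{influence} $u_x(B,A)$ is the largest effect that anything outside $B^\circ$ can have on the prediction of $\sigma_x$, once the data on $A$ are known. Given an ordering, put
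\[
u_x(r)=u_x(B_r(x),H(x)),\qquad U(r)=\sum_xE\,u_x(r)^2 .
\]

\begin{prop}\label{prop:U}
For every ordering, $U(r)\leq Cn/r^2$ for $1\leq r\leq N/3$, and $U(r)\geq cn/r^2$ for $1\leq r\leq cN$.
\end{prop}

The total squared influence at distance $r$ is therefore of order one for each box of side $r$. An ordering can only decide how this total is shared among the sites.

\subsection{A Lower Bound for Arbitrary Parent Sets}

\begin{prop}\label{prop:lower}
There is $c_0>0$ with the following property. Let $\rho$ be an integer with $1\leq\rho\leq c_0N$. Suppose that all but at most $c_0n/\rho^2$ sites $x$ have at most $\rho^{1/4}$ parents outside $B_\rho(x)$. Then $D(G)\geq cn/\rho^2$.
\end{prop}

The proof compares two covariances between $\sigma_x$ and the sum of the spins in a distant box. The first is conditional on the parents and the nearby predecessors. It is large, by Proposition \ref{prop:U} and because $\rho^{1/4}$ distant parents are too few to remove it. The second is conditional on all predecessors. It is small, because its squares sum over $x$ to at most a constant times a variance. The discrepancy between the two is controlled by $d_x$.

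\subsection{Screening by Sparse Data}

Fix a site $x$ and $a\geq1$. Call a set $\cP$ \emph{$a$-dense} in either of two cases. In the first, $\cP$ is deterministic and every site lies within distance $a$ of it. In the second, $\cP$ contains each site other than $x$ independently with probability $a^{-2}$, independently of the process.

\begin{prop}\label{prop:screen}
For each $\alpha>0$ there is $C_\alpha$ such that, for every $a$-dense set $\cP$ and $a^{8/7}\leq R\leq N/3$,
\[
E\,u_x(B_R(x),\cP)^2\leq C_\alpha\,a^{-2/7}\big(a^{8/7}/R\big)^\alpha .
\]
\end{prop}

Data at spacing $a$ thus screen at distance $a^{8/7}$, which is much larger than the spacing. This explains the exponent in Theorem \ref{thm:main}. A site whose predecessors have spacing $a$ needs about $a^{2/7}$ parents, so $L$ parents cease to suffice when $a$ reaches $L^{7/2}$. About $nL^{-7}$ sites are ordered by then, and they lose about $1/L$ each on average.

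\section{Discussion}\label{sec:disc}

We have found the exact order of the best sparse DAG approximation for a family of non-Gaussian processes with long-range dependence. For this family, no fixed or polylogarithmic neighborhood size keeps the total divergence bounded. On the other hand, the divergence per site falls very quickly with $L$, provided the ordering is maximin or random. The latter is the ordering that \citet{zheng} use in their simulations.

The results have several limitations. They concern one latent model, on a periodic lattice, and the constants are not explicit. The upper bounds use the exact conditionals given the parents, so they say nothing about the further error from a parametric form, such as a mixture of bivariate kernels, or from estimation. The lower bounds concern DAGs on the observed variables, and do not cover DAGs with additional latent nodes.

The exponent $8$ is the reciprocal of the exponent $1/8$ with which a boundary condition is forgotten at criticality. We expect a corresponding law for other critical planar fields. For Potts models with three or four states, a proof would need substitutes for the monotonicity and correlation inequalities used here.

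\section*{Supplementary Material}

\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Auxiliary Results}

\subsection{Conventions and Cited Results}

Radii of lattice boxes are rounded down, and $\partial B_r(x)=\{y:|y-x|=\lfloor r\rfloor\}$. Boxes of radius at most $N/3$ are identified with boxes in $\Z^2$. We write $B_r=B_r(0)$, and set $u_x(r)=2$ for $r<1$. The symbols $E_A$, $\cov_A$ and $\var_A$ denote conditioning on $Z_A$.

Given $Z_A$, the field $\sigma$ is an Ising model with external field $\frac12\log(f_+/f_-)(Z(y))\in[-\infty,\infty]$ at each $y\in A$. Put $\psi=\mathrm{sign}(f_+-f_-)$, so that $E\{\psi(Z(y))\mid\sigma\}$ equals $\delta\sigma_y$ plus a constant.

We use the Markov property, the Edwards--Sokal coupling \citep{grimmett}, and the following results.
\begin{enumerate}
\item[(K1)] Ferromagnetic Ising weights with arbitrary external fields are log-supermodular, and so are their marginals. Increasing functions are positively correlated, and their expectations increase with the fields and boundary spins \citep{karlin}.
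\item[(K2)] The difference between the means of a spin under plus and minus boundary conditions is largest when the external field is zero \citep[Theorem 1.1]{dss}.
\item[(K3)] At $\beta_c$ there is a unique Gibbs measure on $\Z^2$, and under it $E(\sigma_0\sigma_y)\asymp|y|^{-1/4}$. The mean of $\sigma_0$ in $B_r$ with plus boundary condition is at most $Cr^{-1/8}$. In the associated random-cluster model, crossing probabilities of rectangles of bounded aspect ratio are bounded away from $0$ and $1$, uniformly in boundary conditions \citep{wu,dhn}.
\item[(K4)] Consider a positively associated bond percolation on $\Z^2$ that is invariant under the lattice symmetries. For each aspect ratio, the probability of crossing a rectangle in the long direction is at least a fixed increasing homeomorphism of $[0,1]$ applied to the probability of crossing it in the short direction \citep[Theorem 1]{kst}.
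\end{enumerate}

\subsection{Conditioning and Mixing}

Parts (a)--(c) of the first lemma hold at any $\beta$, with constants that also depend on $\beta$. Monotone comparisons like (b) appear in \citet{rvh}.

\begin{lem}\label{lem:basic}
Let $f,g$ be functions of $\sigma$, and let $A\subset A'$.
\begin{enumerate}
\item[(a)] For $y\notin A$ there is $w\asymp1$, not depending on $f$ or $g$, such that
\[
\cov_A(f,g)-E_A\cov_{A\cup\{y\}}(f,g)=w\,\cov_A(f,\sigma_y)\cov_A(g,\sigma_y).
\]
Hence $E_A\cov_{A'}(f,g)\leq\cov_A(f,g)$ for increasing $f,g$. Also, for every ordering and every set $T$,
\begin{equation}\label{eq:bessel}
\var(E_Tf)\asymp\sum_{y\in T}E\,\cov_{H(y)\cap T}(f,\sigma_y)^2 .
\end{equation}
\item[(b)] We have $m_x^-(B,A)\leq E_A\sigma_x\leq m_x^+(B,A)$, and $u_x(B,A)$ decreases as $B$ grows. Moreover, $E_Am_x^+(B,A')\leq m_x^+(B,A)$ and $E_Au_x(B,A')\leq u_x(B,A)$.
\item[(c)] We have $d_x\leq\log2$ and $d_x\asymp E(E_{H(x)}\sigma_x-E_{\Ne(x)}\sigma_x)^2$.
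\item[(d)] At $\beta_c$, $u_x(B_r(x),A)\leq Cr^{-1/8}$. For disjoint boxes $B,B'$ with $x,y$ in their interiors,
\[
0\leq\cov_A(\sigma_x,\sigma_y)\leq\tfrac14u_x(B,A)\,u_y(B',A).
\]
Consequently $\cov_A(\sigma_x,\sigma_y)\leq C(1+|x-y|)^{-1/4}$. If $M$ is the sum of the spins in a box of radius $R\geq1$, then $\cov_A(\sigma_y,M)\leq CR^{7/4}$ and $\var_AM\leq CR^{15/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $y\notin A$ and $y$ has four neighbors, $v=\var_A\sigma_y\geq c$. The function $E_A(f\mid\sigma_y)$ is affine in $\sigma_y$ with slope $\cov_A(f,\sigma_y)/v$. Therefore $E_{A\cup\{y\}}f-E_Af$ is this slope times $E_{A\cup\{y\}}\sigma_y-E_A\sigma_y$. The law of total covariance gives the identity with $w=\var_A(E_{A\cup\{y\}}\sigma_y)/v^2$. The numerator is at most $v$, and at least $\cov_A\{\sigma_y,\psi(Z(y))\}^2=\delta^2v^2$. The two consequences follow by adding sites one at a time.

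(b) The first two claims follow from (K1) by conditioning on the spins of the boundary of the smaller box. For the third, add one site $y\in B^\circ\setminus A$. By the computation in (a), $m_x^+$ changes by a nonnegative multiple of the change in the posterior mean of $\sigma_y$ under the plus boundary condition. That posterior mean increases with $(f_+/f_-)(Z(y))$, so its expectation is larger under $f_+$ than under $f_-$. The change has mean zero under the predictive mixture of $f_+$ and $f_-$ in the plus model. The actual predictive mixture puts no more weight on $f_+$, by the first claim applied to $y$. So the expected change is nonpositive. The argument for $m_x^-$ is symmetric.

(c) The two predictive densities of $Z(x)$ are mixtures of $f_+$ and $f_-$, with weights $p_1,p_2\in[c,1-c]$. Their divergence is at least $2\delta^2(p_1-p_2)^2$ by Pinsker's inequality, and at most $(p_1-p_2)^2/\{p_2(1-p_2)\}$ by data processing. Data processing also bounds $d_x$ by the entropy of $\sigma_x$.

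(d) The first bound is (K2) and (K3). Given the spins on $\partial B\cup\partial B'$, the two spins are independent, and their conditional means range over intervals of lengths $u_x$ and $u_y$. This gives the covariance bound. The remaining bounds follow by taking radii comparable to $|x-y|$ and summing.
\end{proof}

From here on $\beta=\beta_c$, except in the proof of Proposition \ref{prop:off}.

\begin{lem}\label{lem:mix}
Fix $\kappa>1$, and let $r,r'$ be positive integers with $r'\geq\kappa r$. Consider an Ising model whose inner part, attached at $\partial B_r$, is joined to its outer part, attached at $\partial B_{r'}$, only through the lattice annulus between them. Suppose there is no external field at the sites with $r<|y|<r'$. Then any change to the graph, fields or boundary conditions of one part multiplies the probability of each configuration of the other part by a factor between $1/C_\kappa$ and $C_\kappa$.
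\end{lem}

\begin{proof}
Let $\Lambda(\xi,\xi')$ be the partition function of the annulus with spins $\xi$ on $\partial B_r$ and $\xi'$ on $\partial B_{r'}$. By (K1), the ratio
\[
\Phi(\xi,\xi')=\frac{\Lambda(\xi,\xi')\Lambda(-,-)}{\Lambda(-,\xi')\Lambda(\xi,-)}
\]
is increasing in each argument. Hence $1\leq\Phi\leq\Phi(+,+)=\{\Lambda(+,+)/\Lambda(+,-)\}^2$.

By the Edwards--Sokal coupling, $\Lambda(+,-)/\Lambda(+,+)$ is the probability that no open path crosses the annulus in the random-cluster model with both boundaries wired together. This is at least $c_\kappa$, by (K3) and positive association for large $r$, and by closing the edges leaving $B_r$ for bounded $r$. Thus $\Lambda$ is within a constant factor of a function of $\xi$ times a function of $\xi'$, which proves the claim.
\end{proof}

We will apply this lemma to \emph{tied models}. Take a box or an annulus with boundary $W$. Let $\nu$ be the Ising model on it in which all spins of $W$ equal a single symmetric spin $Y$, with observations generated as before. Lemma \ref{lem:basic}(a) and (d) remain valid away from $W$, with the same proofs.

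Suppose $A$ is separated from each component of $W$ by an annulus of ratio $2$. By Lemma \ref{lem:mix}, the laws of $Z_A$ under any two boundary conditions on $W$ have a bounded density ratio. In particular $\var_AY\geq c$, and so, under $\nu$,
\begin{equation}\label{eq:tied}
\cov_A(Y,\sigma_y)\asymp E_A(\sigma_y\mid Y=1)-E_A(\sigma_y\mid Y=-1).
\end{equation}

\subsection{Disagreement Percolation}

The following representation is a version of that in \citet{ahp}. Let $\sigma,\sigma'$ be independent Ising configurations with the same external field. We write $P$ when they have the same boundary conditions, and $P^\pm$ when $\sigma=1$ and $\sigma'=-1$ on a set $W$. Mark each edge independently with probability $1-e^{-4\beta}$. An edge is \emph{open} if it is marked and $(\sigma,\sigma')=(1,-1)$ at both ends. Write $x\lr y$ if both sites carry $(1,-1)$ and are joined by an open path.

Given $\sigma+\sigma'$, the field $\tau=(\sigma-\sigma')/2$ on $\{\sigma\neq\sigma'\}$ is an Ising model with coupling $2\beta$ and no external field. The marked edges joining equal nonzero values of $\tau$ form its random-cluster representation. Clusters that do not meet $W$ thus have independent symmetric signs. Since $\cov(\sigma_x,\sigma_y)=2E(\tau_x\tau_y)$ under $P$, we obtain
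\begin{equation}\label{eq:swap}
\cov(\sigma_x,\sigma_y)=4P(x\lr y),\qquad E\sigma_x-E\sigma_x'=2P^\pm(x\lr W).
\end{equation}

The open edges are an increasing function of $(\sigma,-\sigma')$ and the marks. By (K1), connection events are therefore positively correlated. Also, given the pair outside a region, a connection inside it is most likely under the boundary condition $(1,-1)$. By \eqref{eq:swap} and Lemma \ref{lem:basic}(d),
\begin{equation}\label{eq:arm}
\Pr\{x\lr\partial B_r(x)\mid\text{everything outside }B_r(x)^\circ\}\leq Cr^{-1/8}.
\end{equation}
Lemma \ref{lem:mix} applies to the pair, with its constant squared.

Let $P_\infty$ denote the pair on $\Z^2$ with zero field. The first identity in \eqref{eq:swap} passes to this limit by \eqref{eq:arm}. Estimates like the next two lemmas are also developed by \citet{dhx}.

\begin{lem}\label{lem:rsw}
For integers $1\leq r<R$,
\[
P_\infty(0\lr\partial B_r)\geq cr^{-1/8},\qquad P_\infty(\partial B_r\lr\partial B_R)\geq c(r/R)^{1/8}.
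\]
For $\kappa>1$, if $B_{\kappa r}\setminus B_r$ is nonempty, it contains an open circuit around $B_r$ with probability at least $c_\kappa$.
\end{lem}

\begin{proof}
Take $y=(3r,0)$. By (K3), \eqref{eq:swap} and \eqref{eq:arm},
\[
cr^{-1/4}\leq P_\infty(0\lr y)\leq Cr^{-1/8}P_\infty(0\lr\partial B_r).
\]
Similarly, $P_\infty(0\lr\partial B_R)\leq Cr^{-1/8}P_\infty(\partial B_r\lr\partial B_R)$. This proves the first two bounds.

With $R=3r$, a union bound and symmetry show that a $2r\times6r$ rectangle is crossed in the short direction with probability at least $c$. By (K4), rectangles of any fixed aspect ratio are crossed in the long direction with probability bounded below. Four such crossings form a circuit. For bounded $r$, any fixed circuit is open with positive probability.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\ell\geq100$.
\begin{enumerate}
\item[(a)] If $B_\ell(v)$ carries no external field and does not meet $W$, then for every $y\in B_{2\ell/3}(v)$,
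\[
P^\pm(y\lr W)\asymp\ell^{-1/8}P^\pm\{B_{3\ell/4}(v)\lr W\}.
\]
\item[(b)] If $\ell\leq N/12$, the sum $M$ of the spins in a box of radius $\ell$ on the torus satisfies $\var M\geq c\ell^{15/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The upper bound is \eqref{eq:arm} for the box $B_{\ell/12}(y)\subset B_{3\ell/4}(v)$. For the lower bound, consider the event that $B_{7\ell/8}(v)\setminus B_{3\ell/4}(v)$ contains an open circuit and $y\lr\partial B_{7\ell/8}(v)$. It has probability at least $c\ell^{-1/8}$ under $P_\infty$ by Lemma \ref{lem:rsw}, and hence under $P^\pm$ by Lemma \ref{lem:mix}. Together with $B_{3\ell/4}(v)\lr W$ it implies $y\lr W$, and the two events are positively correlated.

(b) Two sites of $B_\ell$ are connected if both are connected to $\partial B_{2\ell}$ and $B_{2\ell}\setminus B_\ell$ contains an open circuit. By Lemmas \ref{lem:mix} and \ref{lem:rsw}, this has probability at least $c\ell^{-1/4}$. Now sum \eqref{eq:swap} over pairs of sites.
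\end{proof}

\section{Proofs}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:off}}]
Let $r=\lfloor\sqrt L/4\rfloor$. At most $16r^2\leq L$ sites lie within Euclidean distance $\sqrt2r$ of $x$, so
\begin{equation}\label{eq:contain}
H(x)\cap B_r(x)\subset\Ne(x).
\end{equation}
By Lemma \ref{lem:basic}(b), both $E_{H(x)}\sigma_x$ and $E_{\Ne(x)}\sigma_x$ are at most $m^+=m_x^+(B_r(x),H(x))$, and $Em^+\leq m_x^+(B_r(x),\emptyset)$. Therefore
\[
E|E_{H(x)}\sigma_x-E_{\Ne(x)}\sigma_x|\leq2(Em^+-E\sigma_x)\leq2\Delta_\beta(r).
\]
The difference is bounded by $2$, so Lemma \ref{lem:basic}(c) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:U}}]
Put $V(r)=r^2U(r)/n$. The function $U$ is nonincreasing by Lemma \ref{lem:basic}(b).

\emph{Upper bound.} Let $r$ be an integer with $8r\leq N/3$, and cover the torus by at most $Cn/r^2$ boxes $B_r(v)$. For $x\in B_r(v)$, put
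\[
A_x=H(x)\cap B_{2r}(v),\qquad g_x=u_x(B_{4r}(v),A_x).
\]
The variable $u_x(8r)$ is bounded both by $u_x(r)$, which is a function of $Z_{A_x}$, and by $u_x(B_{4r}(v),H(x))$. Conditioning on $Z_{A_x}$ and using Lemma \ref{lem:basic}(b) gives
\begin{equation}\label{eq:cross}
E\,u_x(8r)^2\leq E\{u_x(r)g_x\}.
\end{equation}

In the tied model on $B_{4r}(v)$, \eqref{eq:tied} gives $g_x\asymp\cov_{A_x}(Y,\sigma_x)$. Applying \eqref{eq:bessel} with $f=Y$ and $T=B_{2r}(v)$ yields $\sum_{x\in B_r(v)}E_\nu g_x^2\leq C$. By Lemma \ref{lem:mix}, the same bound holds under the law on the torus.

Summing \eqref{eq:cross} and using the Cauchy--Schwarz inequality, we get $U(8r)^2\leq CU(r)n/r^2$, that is, $V(8r)\leq CV(r)^{1/2}$. Since $V(1)\leq4$, $V$ is bounded along the powers of $8$. Monotonicity of $U$ extends the bound to all $r\leq N/3$.

\emph{Lower bound.} Let $100\leq\ell\leq N/12$. Let $M_v$ and $T_v$ be the sums of $\sigma_y$ and of $\psi(Z(y))$ over $B_\ell(v)$. Then $\cov(M_v,T_v)=\delta\var M_v$, and $\var T_v\leq C\var M_v$ by Lemma \ref{lem:glue}(b). Hence
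\[
\var\{E(M_v\mid Z)\}\geq\cov(M_v,T_v)^2/\var T_v\geq c\ell^{15/4}.
\]
Applying \eqref{eq:bessel} to all sites and summing over $v$ gives
\[
cn\ell^{15/4}\leq\sum_x\sum_vE\,\cov_{H(x)}(\sigma_x,M_v)^2 .
\]

By Lemma \ref{lem:basic}(d), with $s$ ranging over the powers of two in $[1,N]$,
\[
0\leq\cov_{H(x)}(\sigma_x,\sigma_y)\leq C\sum_ss^{-1/8}u_x(s/8)\,1\{|y-x|\leq s\}.
\]
The convolution of the indicators of $B_s$ and $B_\ell$ has Euclidean norm at most $Cs\ell\min(s,\ell)$. Minkowski's inequality therefore gives
\[
c\,n^{1/2}\ell^{15/8}\leq\sum_ss^{-1/8}U(s/8)^{1/2}s\ell\min(s,\ell),
\]
which is the same as
\[
c\leq\sum_sV(s/8)^{1/2}\min\{(s/\ell)^{7/8},(\ell/s)^{1/8}\}.
\]
Since $V$ is bounded, there is a constant $K\geq100$ such that the terms with $s\notin[\ell/K,K\ell]$ contribute at most half of the left side. So $V(s/8)\geq c$ for some $s$ in that interval. Taking $\ell=8Kr$, we conclude that $U(r)\geq U(s/8)\geq cn/r^2$.
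\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:lower}}]
Put $r=K\rho$ and $R=Kr$, for an integer $K\geq3$ chosen at the end. Until then, no constant depends on $K$. We will take $c_0$ small enough that $32R\leq N/3$ and that Proposition \ref{prop:U} applies at radius $16r$.

Assign to each site $x$ a box of radius $R$ whose sites lie at distance between $3R$ and $7R$ from $x$, and let $M$ be the sum of its spins. We can do this with at most $Cn/R^2$ different boxes, by covering the torus with boxes of radius $R$ and shifting each by $5R$. Write
\[
H=H(x),\quad A=H\cap B_{2r}(x),\quad A'=A\cup\Ne(x),\quad g_x=u_x(B_{16r}(x),A).
\]

\emph{Step 1: the $g_x$ are large in total.} As in \eqref{eq:cross}, $E\,u_x(16r)^2\leq E\{u_x(r)g_x\}$. By the Cauchy--Schwarz inequality and both bounds of Proposition \ref{prop:U},
\begin{equation}\label{eq:G}
\sum_xEg_x^2\geq U(16r)^2/U(r)\geq cn/r^2 .
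\end{equation}

\emph{Step 2: influence produces covariance at long range.} Center all boxes at $x$, and use the pair $P$ on the torus with the fields given by $Z_A$. By \eqref{eq:swap}, and by Lemma \ref{lem:mix} between radii $8r$ and $16r$,
\[
g_x\leq CP(x\lr\partial B_{8r}).
\]
For a site $y$ contributing to $M$, let $\mathcal E_y$ be the event that the annulus $B_{16R}\setminus B_{4r}$ contains all of the following:
\begin{itemize}
\item an open circuit in $B_{8r}\setminus B_{4r}$, and another in $B_{16R}\setminus B_{8R}$;
\item an open path joining its two boundaries;
\item an open path from $y$ to one of its boundaries.
\end{itemize}
By Lemma \ref{lem:rsw} and positive association, $P_\infty(\mathcal E_y)\geq c(r/R)^{1/8}R^{-1/8}$. The same bound holds under $P$, by Lemma \ref{lem:mix} between radii $2r$ and $4r$ and between radii $16R$ and $32R$.

The events $\mathcal E_y$ and $x\lr\partial B_{8r}$ together imply $x\lr y$. Using positive association and \eqref{eq:swap}, and summing over $y$, we obtain
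\begin{equation}\label{eq:big}
\cov_A(\sigma_x,M)\geq c\,g_x\,r^{1/8}R^{7/4}.
\end{equation}

\emph{Step 3: distant parents change little.} Suppose $x$ is not one of the exceptional sites. Then $A'\setminus A$ has at most $\rho^{1/4}$ sites, each farther than $2r$ from $x$. Add them one at a time in Lemma \ref{lem:basic}(a). For an added site $y$, the factor involving $M$ is at most $CR^{7/4}$ by Lemma \ref{lem:basic}(d). The factor involving $\sigma_x$ has conditional mean at most $\cov_A(\sigma_x,\sigma_y)\leq Cr^{-1/8}u_x(r)$, by parts (a) and (d) of that lemma. Hence
\begin{equation}\label{eq:few}
\cov_A(\sigma_x,M)\leq E_A\cov_{A'}(\sigma_x,M)+C\rho^{1/4}r^{-1/8}R^{7/4}u_x(r).
\end{equation}

\emph{Step 4: comparison with the full past.} By the law of total covariance,
\[
\cov_{A'}(\sigma_x,M)=E_{A'}\cov_H(\sigma_x,M)+\cov_{A'}(E_H\sigma_x,E_HM).
\]
We have $\var_{A'}(E_HM)\leq CR^{15/4}$ surely, by Lemma \ref{lem:basic}(d). Since $\Ne(x)\subset A'\subset H$, we also have $E\var_{A'}(E_H\sigma_x)\leq Cd_x$, by Lemma \ref{lem:basic}(c). So the last term in the display has second moment at most $CR^{15/4}d_x$. Combining this with \eqref{eq:big}, \eqref{eq:few} and Jensen's inequality gives
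\[
Eg_x^2\leq C\Big\{r^{-1/4}R^{-7/2}E\,\cov_H(\sigma_x,M)^2+K^{1/4}d_x+K^{-1/2}E\,u_x(r)^2\Big\}.
\]

Now sum over $x$. By \eqref{eq:bessel}, the sites sharing one box contribute at most $CR^{15/4}$ to $\sum_xE\,\cov_H(\sigma_x,M)^2$. Each exceptional site has $g_x^2\leq4$. With \eqref{eq:G} and Proposition \ref{prop:U}, we arrive at
\[
c\,\frac n{r^2}\leq\big(CK^{-7/4}+CK^{-1/2}+4c_0K^2\big)\frac n{r^2}+CK^{1/4}D(G).
\]
Choose $K$ large and then $c_0$ small, so that the coefficient in parentheses is at most $c/2$. This gives $D(G)\geq cn/\rho^2$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:screen}}]
Take $x=0$. We first show that sparse data block disagreement across one annulus. If they did not, each further observation would be informative about the boundary, whereas the total information about a single spin $Y$ is bounded. This idea is related to the arguments of \citet{aw} and \citet{montanari}.

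For an integer $r$, let $\nu$ be the tied model on the annulus with $W=\partial B_r\cup\partial B_{8r}$. For $A\subset B_{4r}\setminus B_{2r}$, let
\[
\pi_A=P^\pm(\partial B_r\lr\partial B_{8r}),
\]
computed with the fields given by $Z_A$. Let $\pi_*$ be the minimum of $E_\nu\pi_A$ over the sets $A\subset\cP\cap(B_{4r}\setminus B_{2r})$. We claim that for each $\epsilon>0$ there is $K\geq1$ such that
\begin{equation}\label{eq:block}
E\pi_*\leq\epsilon\quad\text{whenever }r\geq Ka^{8/7},
\end{equation}
where the expectation is over $\cP$.

\emph{Step 1: a nested family of islands.} Fix $\eta\in(0,1/100)$. Constants denoted $c$ or $C$ will not depend on $\eta$. We take $K$ large in terms of $\eta$, so that all lengths below are large.

Start from the interval of radii $(2r,4r)$. Give each interval $(t-w,t+w)$ the two children $(t-w,t-\eta w)$ and $(t+\eta w,t+w)$. Keep the generations $j=0,\dots,J$, where $J=\lfloor1/(2\eta)\rfloor$. The half-widths $w$ in generation $j$ sum to $r(1-\eta)^j\geq r/2$.

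For each interval, choose $s\in[w/2,w]$ with $2t/s$ an integer. Place points $v_1,\dots,v_k$ at spacing $s$ around the boundary of $[-t,t]^2$, including the corners. Then $k=8t/s\leq64r/w$. The $i$th \emph{island} of the interval is the square of half-side $h=\eta s$ centered at $v_i$. Cut it into $\lceil h^{1/8}\rceil^2$ equal cells, whose side is of order $h^{7/8}$.

Call $\cP$ \emph{good} if, in every island of every interval, at least half of the cells meet $\cP$. The number of islands is bounded in terms of $\eta$, and $h^{7/8}/a\geq c_\eta K^{7/8}$. So for large $K$ a deterministic $a$-dense set is good. A random one is good with probability tending to one as $K\to\infty$, by Markov's inequality for the number of empty cells.

Suppose $\cP$ is good. Form a set $A_i$ by choosing one point of $\cP$ in each occupied cell of island $i$. Then $|A_i|\geq h^{1/4}/2$, and for $y\in A_i$,
\begin{equation}\label{eq:energy}
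\sum_{y'\in A_i}(1+|y-y'|)^{-1/4}\leq C+C\sum_{l\leq\lceil h^{1/8}\rceil}l\,(lh^{7/8})^{-1/4}\leq C .
\end{equation}

\emph{Step 2: the information gained from one interval.} Reveal the data on these sets one island at a time, completing each interval before the next, with parents before children. The quantity $E_\nu(E_AY)^2\in[0,1]$ increases as the revealed set $A$ grows.

Fix an interval. When its turn comes, no site with $t-w<|y|<t+w$ has been revealed. Let $A^{(i)}$ be the set revealed before its $i$th island, let $\gamma_i$ be the increase due to that island, and let $A^*$ be the set revealed after its last island.

Choose \emph{probe} sites on $\partial B_{t+s/2}$ at spacing about $s/10$, so that the boxes of radius $3s/16$ around them cover this ring. Assign each probe $y$ to a point $v_{i(y)}$ within distance $s/2$. Each $v_i$ receives a bounded number of probes.

The box $B_{s/4}(y)$ does not meet $A^*$, and any open crossing of the annulus connects one of the covering boxes to $W$. Lemma \ref{lem:glue}(a), \eqref{eq:swap} and \eqref{eq:tied}, followed by Lemma \ref{lem:basic}(a), therefore give
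\begin{equation}\label{eq:probe}
\pi_*\leq E_\nu\pi_{A^*}\leq Cs^{1/8}\sum_yE_\nu\cov_{A^*}(Y,\sigma_y)\leq Cs^{1/8}\sum_yE_\nu\cov_{A^{(i(y))}}(Y,\sigma_y).
\end{equation}

Next, the box of radius $0.9s$ around the site nearest to $v_i$ does not meet $A^{(i)}$. The concentric box of radius $0.6s$ contains $A_i$ and the probes assigned to $v_i$. By Lemma \ref{lem:glue}(a), \eqref{eq:swap} and \eqref{eq:tied}, the covariances $\cov_{A^{(i)}}(Y,\sigma_{y'})$ at all these sites $y'$ are comparable.

Let $T_i=\sum_{y'\in A_i}\psi(Z(y'))$, and let $y$ be a probe assigned to $v_i$. We obtain
\[
\cov_{A^{(i)}}(Y,T_i)\geq c|A_i|\cov_{A^{(i)}}(Y,\sigma_y),\qquad\var_{A^{(i)}}T_i\leq C|A_i|,
\]
where the second bound uses Lemma \ref{lem:basic}(d) and \eqref{eq:energy}. Conditional expectation explains at least as much variance as linear regression on $T_i$, so
\[
\gamma_i\geq E_\nu\frac{\cov_{A^{(i)}}(Y,T_i)^2}{\var_{A^{(i)}}T_i}\geq c(\eta s)^{1/4}\big\{E_\nu\cov_{A^{(i)}}(Y,\sigma_y)\big\}^2 .
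\]
Substituting in \eqref{eq:probe} gives $\pi_*\leq C\eta^{-1/8}\sum_i\gamma_i^{1/2}$. By the Cauchy--Schwarz inequality and $k\leq64r/w$,
\[
\sum_i\gamma_i\geq c\eta^{1/4}(w/r)\,\pi_*^2 .
\]

The increases over all intervals sum to at most one. Hence $1\geq c\eta^{1/4}(J+1)\pi_*^2$, and $\pi_*\leq C\eta^{3/8}$ whenever $\cP$ is good. Choosing $\eta$ small and then $K$ large proves \eqref{eq:block}.

\emph{Step 3: many annuli.} Let $r_j=8^j\lceil Ka^{8/7}\rceil$. Lemma \ref{lem:basic}(d) gives the uniform bound
\begin{equation}\label{eq:unif}
u_x(B_R,\cP)\leq CR^{-1/8}\leq Ca^{-1/7},
\end{equation}
which suffices if $R<r_0$. Otherwise, let $l$ be the largest index with $r_l\leq R$. For $j<l$, let $S_j\subset\cP$ attain $\pi_*$ at radius $r_j$, and let $S=\bigcup_jS_j$.

By \eqref{eq:swap}, $u_x(B_{r_l},S)$ is twice the probability of an open path from $x$ to $\partial B_{r_l}$. Such a path reaches $\partial B_{r_0}$ and crosses all $l$ annuli. Given the pair on the rings $\partial B_{r_j}$, these events are independent, and each is most likely under the boundary condition $(1,-1)$. Thus
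\[
u_x(B_{r_l},S)\leq Cr_0^{-1/8}\prod_{j<l}\pi_{S_j}.
\]

Now average over the data. Given the latent spins on the rings, the vectors $Z_{S_j}$ are independent. By Lemma \ref{lem:mix}, each has density at most a constant $C_1$ with respect to its law in the corresponding tied model. The parts of $\cP$ in different annuli are also independent. Lemma \ref{lem:basic}(b) and \eqref{eq:block} now give
\[
E\,u_x(B_R,\cP)\leq E\,u_x(B_{r_l},S)\leq Ca^{-1/7}(C_1\epsilon)^l .
\]
Choose $\epsilon$ with $C_1\epsilon\leq8^{-\alpha}$, so that $(C_1\epsilon)^l\leq C_\alpha(a^{8/7}/R)^\alpha$. Multiplying by \eqref{eq:unif} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Part (i) is Proposition \ref{prop:lower} with $\rho=L^4$.

For the other parts, Lemma \ref{lem:basic}(b) and (c) show that
\begin{equation}\label{eq:du}
d_x\leq CE\,u_x(r)^2\quad\text{whenever }H(x)\cap B_r(x)\subset\Ne(x).
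\end{equation}
The upper bound in (iv) follows from Proposition \ref{prop:U}. The lower bound is Proposition \ref{prop:lower} with $\rho=r$.

The upper bound in (iii) follows in the same way from \eqref{eq:contain} when $L\geq16$, and from $d_x\leq\log2$ otherwise. For the raster ordering, let $k=\lceil\sqrt L\rceil$. A site outside the first $k$ rows has at least $k^2\geq L$ predecessors within Euclidean distance $2k$, so all its parents lie in $B_{2k}(x)$. The remaining $kN$ sites number at most $c_0n/(2k)^2$ when $L\leq cn^{1/3}$. Proposition \ref{prop:lower} with $\rho=2k$ then gives $D(G)\geq cn/L$.

It remains to prove (ii). For a maximin ordering the first site has $d_x=0$. For any other site, let $a=a_x$ be the Euclidean distance from $x$ to $H(x)$. Every site is within distance $a$ of $H(x)$, and the points of $H(x)\cup\{x\}$ are at mutual Euclidean distance at least $a$. For a random ordering, rank the sites by independent uniform labels $t_x$, put $a=a_x=t_x^{-1/2}$, and condition on $t_x$.

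In both cases $H(x)$ is $a$-dense, and for $s>0$ and $b\geq1$,
\begin{equation}\label{eq:count}
E|H(x)\cap B_s(x)|\leq Cs^2/a^2,\qquad E\,\#\{y:a_y\geq b\}\leq Cn/b^2 .
\end{equation}
The second expectation is unconditional, and both bounds are deterministic in the maximin case. Put $\lambda=a^{8/7}$.

We first bound $d_x$ without using the parents. Let $A=H(x)\cap B_\lambda(x)$ if $\lambda\leq N/3$, and $A=H(x)$ otherwise. Since $E\sigma_x=0$, \eqref{eq:bessel}, Lemma \ref{lem:basic}(d) and \eqref{eq:count} give
\[
E(E_A\sigma_x)^2\leq CE\sum_{y\in A}|y-x|^{-1/2}\leq C\lambda^{3/2}/a^2=Ca^{-2/7}.
\]
Also $|E_{H(x)}\sigma_x-E_A\sigma_x|\leq C\lambda^{-1/8}=Ca^{-1/7}$, by Lemma \ref{lem:basic}(b) and (d). By Lemma \ref{lem:basic}(c), it follows that $Ed_x\leq CE(E_{H(x)}\sigma_x)^2\leq Ca^{-2/7}$.

Now let $R=c_1a\sqrt L$, with $c_1$ so small that \eqref{eq:count} gives $E|H(x)\cap B_{3R}(x)|\leq L/4$. Then $|H(x)\cap B_{3R}(x)|\leq L$. This holds surely for a maximin ordering, and outside an event of probability $e^{-cL}$ for a random one, by the Chernoff bound. When it holds, $\Ne(x)$ contains $H(x)\cap B_R(x)$, and equals $H(x)$ if $R>N/3$.

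If $\lambda\leq R\leq N/3$, apply \eqref{eq:du} and Proposition \ref{prop:screen} with $\alpha=17$. If $R<\lambda$, use the bound of the preceding paragraph. In all cases,
\[
Ed_x\leq Ca^{-2/7}\min\big\{1,(a^{1/7}/\sqrt L)^{17}\big\}+e^{-cL}.
\]
Group the sites by the dyadic range of $a_x$ and use \eqref{eq:count}. With $b$ ranging over the powers of two,
\[
E\,D(G)\leq Cn\sum_{b\leq L^{7/2}}b^{1/7}L^{-17/2}+Cn\sum_{b>L^{7/2}}b^{-16/7}+ne^{-cL}\leq CnL^{-8}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Part (ii) of Theorem \ref{thm:main} gives $D_n^*\leq C(n^{1/8}/L_n)^8$. Part (i) gives $D_n^*\geq c(n^{1/8}/L_n)^8$ whenever $L_n\leq cn^{1/8}$. The claims follow from these two bounds and Pinsker's inequality.
\end{proof}

\end{document}
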